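# Local Minima of Every Depth and Extensively Many Trapping Time Scales in Large Random K-Satisfiability Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

The low-temperature relaxation of a disordered system is governed by the depths of the local minima in its energy landscape. In small satisfiability problems, such minima have been found numerically to make the ground-state probability rise in a few abrupt jumps with time and fall on cooling. Here we prove what becomes of these jumps in large systems. We treat random $K$-satisfiability with $N$ variables and large $K$, at clause densities from about $1.68\cdot2^K/K$ up to the satisfiability threshold to leading order. For a constant $c>0$, every pair of integers $1\le j,h\le cN$ is the exact energy and the exact depth of exponentially many local minima. As a result, the low-temperature ground-state probability is a staircase with $\Theta(N)$ jumps, one at each time scale $e^{\beta h}$ with $h\le cN$. This holds for both the exact and the coarse-grained dynamics. The proof builds a trap of adjustable depth and holds it in place by an adaptive form of quiet planting.

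## Introduction

A glassy system at inverse temperature $\beta$ needs a time of order $e^{\beta h}$ to leave a local minimum of depth $h$. The set of depths in its energy landscape therefore determines how many stages its relaxation has. In optimization problems the same set limits how fast one may cool.

Most of what is known about these depths in satisfiability problems is numerical. Disconnectivity graphs [1] and plateau searches [2] display them instance by instance, and most barriers sampled in small 3-Sat instances have height one [3]. Po and Yeung [4] merged connected configurations of equal energy into a *coarse-grained energy landscape* (CEL), and computed its dynamics at all times. They found that the ground-state probability jumps several times as time passes, and can drop as the temperature is lowered. They also reported that the number of local minima scales as $N^{K-1}$. Their complete landscapes have $N\le25$, and their sampled ones have $N=50$.

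Rigorous studies reach large $N$, but mainly concern ground states. Achlioptas and Coja-Oghlan [5] proved that the solutions of random $K$-Sat shatter into regions separated by extensive barriers above density $(1+o_K(1))2^K\ln K/K$. Wang, Yin, Yu and Zhang [6] recently sharpened this to $(2^K/K)(\ln K+\ln\ln K+0.962)$. They also showed that almost all solutions are connected slightly below that density. For regular XORSAT, Kaski [7] proved that exponentially many local minima lie behind extensive barriers. These results bound barriers from below. They do not say which depths occur, and they are compatible with a bounded number of time scales. The general theory of metastability [8–10] turns depths into time scales, but takes the depths as given.

In this study we determine the low-energy depths of random $K$-Sat exactly, up to a linear bound: all of them occur, at every energy up to the same bound, and exponentially often. The result starts at a density lower than the shattering density by a factor of order $\ln K$. It shows that for large $K$ the law $N^{K-1}$ does not persist.

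We then derive the dynamics. The few jumps seen in [4] become $\Theta(N)$ jumps, which is the largest possible order, and the drop on cooling takes place in $\Theta(N)$ separate steps.

## Methods

We consider $N$ Boolean variables and $M=\lfloor\alpha N\rfloor$ clauses. Each clause has $K$ positions, filled independently with uniformly random literals. The energy $E(s)$ of a configuration $s$ is the number of clauses that it violates. With probability bounded away from zero no clause repeats a variable, so the theorems also hold for clauses on $K$ distinct variables.

A *path* is a sequence of single flips. A *cluster* is a maximal connected set of configurations of equal energy, and the clusters are the nodes of the CEL. The *depth* $d(s)$ is the least $h\ge0$ such that some path leads from $s$ to a lower energy without exceeding $E(s)+h$. Ground states have depth $\infty$. The depth is constant on clusters, and a *local minimum* is a cluster with $1\le d<\infty$.

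We study two Markov chains together. The states $a$ are single configurations in the exact dynamics, and clusters in the CEL dynamics of [4]. Let $|a|$ be the number of configurations in $a$, and let $A_{ab}$ be the number of single flips joining $a$ to $b$. For $a\ne b$,

$$
T_{a\to b}=\frac{A_{ab}}{|a|N}\,\frac{1}{1+e^{\beta(E_b-E_a)}} ,
\tag{1}
$$

and otherwise the chain stays put. We start from a uniformly random configuration and write $P_g(\beta,t)$ for the probability of being in a ground state after $t$ steps.

The results involve

$$
\kappa=\frac{\alpha K}{2^K},\qquad Q(\kappa)=1-(1+\kappa)e^{-\kappa},\qquad
\Sigma=\ln2+\ln Q(\kappa)-\frac{\alpha}{2^K}.
\tag{2}
$$

We take $K$ large and then let $N\to\infty$. "With high probability" (w.h.p.) refers to the second limit. Terms $o_K(1)$ tend to zero with $K$, uniformly in $\alpha$. Constants in $e^{-\Omega(N)}$ and $O(N^{-3})$ may depend on all fixed parameters, and the other implied constants are absolute.

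## Results

### CELs with local minima of every depth

**Theorem 1.** *For every $\varepsilon>0$ there is a $K_0$ with the following property. Let $K\ge K_0$, let $\alpha$ satisfy $\Sigma\ge\varepsilon$, and put $c=2^{-7K}/3$. Then w.h.p. the formula is satisfiable and, simultaneously for all integers $1\le j,h\le cN$, it has at least $e^{(\Sigma-\varepsilon/2)N}$ local minima of energy exactly $j$ and depth exactly $h$.*

Let $\kappa_*=1.678\ldots$ solve $Q(\kappa_*)=1/2$. For any $\delta>0$, a suitable $\varepsilon$ makes the theorem cover

$$
(\kappa_*+\delta)\,2^K/K\le\alpha\le(\ln2-\delta)\,2^K .
$$

The satisfiability threshold is $2^K\ln2-O(K)$ [11]. The expected number of all configurations of energy $j\le cN$ is

$$
2^N\binom Mj2^{-Kj}(1-2^{-K})^{M-j}\le e^{(\ln2-\alpha2^{-K}+o_K(1))N}.
$$

The exponent $\Sigma$ is thus asymptotically optimal whenever $\kappa\to\infty$, and in particular in the shattered phase.

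The proof has three steps. We find a small subformula whose barrier can be tuned in unit steps. We show that it keeps exactly this barrier if the rest of the formula is satisfied rigidly. We then prove that such rigid assignments exist.

Rigidity through uniquely satisfied clauses is a familiar idea [5, 12], related to the locked problems of [13] and the atypical frozen solutions studied in [14]. The last step builds on the weighted second moment method [11], and on quiet planting with vanishing low-order correlations [15, 16]. Here the planting is made adaptive, which allows us to constrain every variable that matters without exception.

From now on $\Sigma\ge\varepsilon$, so that $1.6<\kappa\le K$ and $\alpha\le2^K$. We split the clauses into three blocks. The block $F_1$ holds the first $K^7N$ clauses, $F_2$ the next $\lfloor2^KN/K^2\rfloor$, and $F_3$ the rest. Put $\rho=2^{-7K}$.

**Lemma 1.** *W.h.p. the following hold.*

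*(a) For every set $S$ of at most $\rho N$ variables, at most $3|S|/2$ clauses have two or more positions in $S$.*

*(b) For every set $S$ of at most $N/K$ variables, at most $|S|$ clauses have $K/4$ or more positions in $S$.*

*(c) Let $X$ be any set of at most $N/K^3$ variables, and let clause $\mu$ have $k_\mu$ positions in $X$. Then $\sum_\mu2^{k_\mu-K}\le N/K$. The sum runs over the clauses with $k_\mu\le K/2$ that lie in $F_1\cup F_2$ or have $k_\mu\ge1$.*

*Proof.* Let $|S|=uN\ge1$ and $l\ge|S|$. The probability that some $l$ clauses each have at least $r$ positions in $S$ is at most $\binom Ml(2^Ku^r)^l\le(e4^Ku^{r-1})^l$. There are at most $(e/u)^{|S|}$ sets of this size.

For (a), take $r=2$ and $l=\lceil3|S|/2\rceil$, which gives the bound $(e^{5/2}8^K\sqrt u)^{|S|}$. For (b), take $l=|S|$, which gives $(e^24^Ku^{K/4-2})^{|S|}$. Both bases are at most $1/2$ and tend to zero at fixed $|S|$. The sums over $|S|$ therefore tend to zero.

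For (c), put $x=|X|/N$. The mean of the sum is at most

$$
|F_1\cup F_2|\,2^{-K}(1+x)^K+M2^{-K}\big[(1+x)^K-(1-x)^K\big]=O(N/K^2).
$$

Its terms are independent and at most $2^{-K/2}$. By Chernoff's bound it exceeds $N/K$ with probability at most $2^{-2^{K/2}N/K}$, which survives a union bound over $X$. ∎

### A trap of adjustable depth

Let $n=\lfloor N/K^5\rfloor$, and let $W_0$ consist of the first $n$ variables. We select three kinds of *candidate* clauses from $F_1$:

- The first $n$ clauses are *constant* candidates.
- Among the others, the first $n$ that begin with a literal $x_u$, $u\in W_0$, are *seed* candidates.
- Among the others, the first $100n$ that begin with $\bar x_a\vee x_b$, where $a,b\in W_0$, are *arc* candidates.

W.h.p. there are enough such clauses. The zero, one or two literals just specified form the *head* of the candidate, and its other literals are its *controls*. If all controls are false, the candidate acts as its head. If one is true, the candidate is switched off. Let $X_0$ consist of $W_0$ and all control variables, so that $|X_0|\le103N/K^4$.

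Next we set clauses aside for later use. Put $m=\lfloor2^K/K^3\rfloor$ and start with $Y=\emptyset$. Suppose that a variable outside $Y$ has a literal that begins fewer than $8m$ clauses of $F_2$ whose other $K-1$ variables avoid $X_0\cup Y$. Add the least such variable to $Y$, and repeat for as long as possible. At the end, each literal of a variable outside $Y$ begins at least $8m$ such clauses. The first $8m$ form its *batch*. Put $X=X_0\cup Y$, and let $U$ be the set of all other variables.

Let $Z$ be the set of variables of $X_0$ that occur in a non-candidate clause with at least $K/4$ positions in $X_0$. A candidate is *usable* if each of its control variables lies outside $W_0\cup Y\cup Z$ and occurs at no other control position. We partition $X$ into three sets:

- $V$, the control variables of the usable candidates;
- $B$, the union of $Y$, $Z$ and the control variables of the unusable candidates;
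- $W=W_0\setminus B$.

A non-candidate clause is *heavy* if it has at least $K/2$ positions in $X$, and *light* otherwise.

The *skeleton* of the formula records the first two literals of each clause of $F_1$, the first literal of each clause of $F_2$, and the place and value of every literal on $X$. All other positions are *open*. Overwriting the open positions with arbitrary literals on $U$ changes neither the candidates nor any step in the construction of $Y$. Hence, **given the skeleton, the open positions hold independent uniform literals on $U$**.

Let $r_\mu$ be the number of open positions of clause $\mu$, and call the clause *full* if $r_\mu=K$. Light clauses have $r_\mu\ge K/2-2$.

**Lemma 2.** *W.h.p. the skeleton has the following properties.*

*(S1) $|X|\le104N/K^4$, $|W|\ge0.99n$, and at most $0.01n$ candidates are unusable.*

*(S2) Some assignment of $B$ satisfies all heavy clauses and all unusable candidates.*

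*(S3) At least $(1-2/K)M$ clauses are full, and $\sum2^{-r_\mu}\le4N/K$ over the light clauses that are not full.*

*Proof.* Suppose that $|Y|$ reaches $y=\lceil N/K^6\rceil$. At that moment, some $y$ literals, one for each variable of $Y$, together begin fewer than $8my$ clauses of $F_2$ that otherwise avoid $X_0\cup Y$. For a fixed choice of the literals this count is binomial with mean at least $16my$. The event thus has probability at most $3^Ne^{-2my}=o(1)$.

Given the candidates, the last $K-2$ literals of the other clauses are uniform. Each such clause has $K/4$ positions in $X_0$ with probability at most $2^KK^{-3(K/4-2)}$. So w.h.p. there are at most $N/K^7$ of them, and $|Z|\le N/K^6$.

Reveal the controls one at a time. Each hits $W_0$ or an earlier control variable with probability at most $103/K^4$, so w.h.p. there are $O(n/K^3)$ hits. Consequently $O(n/K)$ candidates are unusable and $|W_0\cap B|=O(n/K)$. This proves (S1).

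Every heavy clause and every unusable candidate has at least $K/4$ positions in $B$. By Lemma 1(b) and Hall's theorem, these clauses contain distinct representative variables in $B$. Setting each representative to satisfy its clause gives (S2).

The blocks $F_1$ and $F_2$ hold at most $M/K$ clauses. The block $F_3$ is independent of $X$, so w.h.p. only a fraction $O(K^{-3})$ of it is not full. Finally $r_\mu\ge K-k_\mu-2$, so Lemma 1(c) completes (S3). ∎

A usable seed and a set of usable arcs, all with heads in $W$, define an energy on $y\in\{0,1\}^W$:

$$
G(y)=\mathbf 1\{y_u=0\}+\#\{\text{chosen arcs }(a,b):\ y_a=1,\ y_b=0\}.
$$

We have $G(\mathbf 0)=1$ and $G(\mathbf 1)=0$. Let $H(G)$ be the minimum, over paths from $\mathbf 0$ to a zero of $G$, of the largest value of $G$ on the path.

**Lemma 3.** *W.h.p., for every integer $1\le H\le n$, some such choice has $H(G)=H$.*

*Proof.* Condition on everything except the head variables, and assume (S1). The head variables are still independent and uniform in $W_0$. Draw an arrow $a\to b$ for each usable arc with $a,b\in W$.

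Take $S\subset W$ with $n/4\le|S|\le n/2$. Each of at least $99n$ usable arcs points from $S$ to $W\setminus S$ with probability at least $0.18$. Fewer than $n$ do so with probability at most $e^{-2n}$. Hence w.h.p. at least $n$ arrows leave every such $S$.

Consider the vertices from which fewer than $n/4$ vertices can be reached, and unite their reachable sets one at a time. No arrow leaves the union, and it grows by less than $n/4$ at each step. It therefore stays smaller than $n/4$. So at least $n/2$ vertices of $W$ reach $n/4$ or more vertices, and w.h.p. one of them, $u$, is the head of a usable seed.

Let $R$ be the set reachable from $u$. List the arrows starting in $R$ so that each starts at $u$ or at the endpoint of an earlier arrow. Let $G_l$ consist of the seed and the first $l$ arrows. Its zeros are the configurations equal to $1$ on all the variables that it involves. Clearly $H(G_0)=1$.

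An optimal path for $G_l$ can be continued to $\mathbf 1$ with $G_l=0$ along the continuation. Since $G_{l+1}\le G_l+1$ and $G_{l+1}(\mathbf 1)=0$, we get $H(G_{l+1})\le H(G_l)+1$.

When all the listed arrows are present, any path from $\mathbf 0$ to a zero passes a configuration with exactly $\lceil n/4\rceil$ ones in $R$. That configuration violates at least $n$ arrows. Thus $H(G_l)$ goes from $1$ to at least $n$ with upward steps of at most one, and takes every value in between. ∎

### Rigid backgrounds

Fix a skeleton as in Lemmas 2 and 3, and integers $1\le j,h\le cN$. Choose $G$ with $H(G)=h+1$. Switch on its seed, its arcs and $j-1$ usable constant candidates by making all their controls false. Make the controls of all other usable candidates true, and assign $B$ as in (S2). This fixes all variables of $V\cup B$.

A variable *supports* a clause if it occupies the only true position of that clause. We call $\sigma\in\{0,1\}^U$ a *background* if, together with the values on $V$, it has two properties:

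- **(B1)** Every light clause contains a true literal on $U\cup V$.
- **(B2)** Each variable of $U$ supports at least two light clauses, and each variable of $V$ at least three, whose other literals are all on $U$.

**Proposition 1.** *Given the skeleton, with probability $1-O(N^{-3})$ there are at least $e^{(\Sigma-\varepsilon/2)N}$ backgrounds. The bound is uniform in the skeleton and in $j,h$.*

The proof occupies the next subsection.

*Proof of Theorem 1.* By a union bound, w.h.p. the proposition holds for all pairs $(j,h)$, and Lemma 1(a) holds too. Take a background, and write $y$ for the values on $W$. If only $y$ varies, then (B1) and (S2) give

$$
E=j-1+G(y).
\tag{3}
$$

Now let the values on $B$ be arbitrary, and flip a set $S\subset U\cup V$ with $|S|\le\rho N$. At most $|S\cap V|$ of the switched-on candidates gain a true control. By (B2), the variables of $S$ supported at least $2|S|+|S\cap V|$ distinct light clauses on $U\cup V$. Each of these is now violated unless it has two positions in $S$. Lemma 1(a) therefore gives

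$$
E\ \ge\ j-1+G(y)-|S\cap V|+\big(2|S|+|S\cap V|\big)-\tfrac32|S|
\ =\ j-1+G(y)+\tfrac12|S|.
\tag{4}
$$

Let $s^\sigma$ be the configuration with $y=\mathbf 0$. It has energy $j$. By (3), a path of maximum energy $j+h$ leads from it to energy $j-1$, so $d(s^\sigma)\le h$. The case $j=1$ also shows that the formula is satisfiable.

Conversely, follow any path from $s^\sigma$ with energy at most $j+h-1$. Whenever (4) applies, it gives $|S|\le2h$. After the next flip $|S|\le2h+1\le\rho N$, so (4) applies along the whole path. It follows that $G(y)\le h<H(G)$ throughout, and $y$ never reaches a zero of $G$. Hence $E\ge j+|S|/2$ along the path.

This proves $d(s^\sigma)=h$. It also shows that every configuration of energy $j$ on such a path agrees with $\sigma$ on $U$. Different backgrounds therefore give different local minima, which remain disconnected from one another below energy $j+h$. ∎

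### Adaptive quiet planting

Throughout this subsection we condition on the skeleton. For each $\sigma$ we construct a random weight $L_\sigma\ge0$ that favours the event that $\sigma$ is a background.

Under $\sigma$, the open positions have independent uniform truth values $z=\pm1$. A *weight* on a set of open positions is a nonnegative function of their truth values with mean one. Expand it as $w=\sum_I\hat w(I)\prod_{i\in I}z_i$. We call $w$ *quiet* if $\hat w(I)=0$ for $1\le|I|\le7$. Its *visibility* is

$$
v(w)=\sum_{I\ne\emptyset}\hat w(I)^2q_0^{|I|},\qquad q_0=1-K^{-1/4}.
$$

A product of quiet weights on disjoint positions is quiet. Also $1+v(w)=\mathbb E[w(z)w(z')]$, where $z'$ is a copy of $z$ with correlation $q_0$ in each coordinate. Hence $1+v$ is multiplicative over disjoint positions, and $w\le2w'$ implies $1+v(w)\le4(1+v(w'))$.

Divide the open positions into an ordered list of *parcels*, the same for all $\sigma$. A *strategy* gives each parcel a quiet weight, chosen as a function of $\sigma$ and of the literals in earlier parcels. Let $L_\sigma$ be the product of these weights, evaluated under $\sigma$. Then $\mathbb EL_\sigma=1$.

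**Lemma 4.** *Suppose that for every $\sigma$ the chosen visibilities always sum to at most $N/10$, and that $\mathbb EL_\sigma^2\le e^{(\ln2-\varepsilon/2)N}$. Then $\bar L=2^{-|U|}\sum_\sigma L_\sigma$ has variance $O(N^{-3})$.*

*Proof.* Let $\sigma$ and $\tau$ differ in $(1-q)|U|/2$ variables. The two truth values of an open position then have correlation $q$, independently between positions. Suppose that $|q|\le q_0$, and put $\vartheta=(q/q_0)^8$. Given the earlier parcels, the weights $w,w'$ chosen for $\sigma,\tau$ on a parcel satisfy

$$
\mathbb E[w(z^\sigma)w'(z^\tau)]=1+\sum_{|I|\ge8}\hat w(I)\hat w'(I)q^{|I|}\le e^{\vartheta(v(w)+v(w'))/2}.
$$

The running product of $ww'e^{-\vartheta(v(w)+v(w'))/2}$ is thus a supermartingale, and

$$
\mathbb E[L_\sigma L_\tau]\le e^{\vartheta N/10}\le e^{|U|q^8/4}.
$$

For uniformly chosen $\sigma,\tau$, the variable $x=|q|\sqrt{|U|}$ has $\mathbb P(x\ge x_0)\le2e^{-x_0^2/2}$. The pairs with $|q|\le q_0$ therefore contribute at most $1+|U|^{-3}\mathbb E[x^8e^{x^2/4}]=1+O(N^{-3})$ to $\mathbb E\bar L^2$.

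The remaining pairs form a fraction at most $e^{-(\ln2-o_K(1))N}$ of all pairs. By Cauchy–Schwarz they contribute $e^{-\Omega(N)}$. ∎

**The basic weight.** Take $r\ge\sqrt K$ positions and split them into eight groups of sizes $r_g\ge\lfloor r/8\rfloor$. Define

$$
\phi=\prod_{g=1}^8\frac{2^{r_g}\mathbf 1\{\text{group }g\text{ is all false}\}-1}{2^{r_g}-1},
\qquad w_b=1+(b-1)\phi,\qquad 0\le b\le K^{10}.
$$

If all $r$ positions are false, then $\phi=1$ and $w_b=b$. Otherwise $|\phi|=O(2^{-r/8})$, so $w_b\ge0$. The coefficient $\hat\phi(I)$ vanishes unless $I$ meets all eight groups, and then has modulus $\prod_g(2^{r_g}-1)^{-1}$. Thus $w_b$ is a quiet weight, and

$$
\mathbb E\phi^2=2^{-r}\big(1+O(2^{-r/8})\big),\qquad
v(w_b)\le4K^{20}4^{-r}(1+q_0)^r\le K^{-10}2^{-r}.
\tag{5}
$$

In particular, $w_0$ forbids the all-false pattern.

*Proof of Proposition 1.* The strategy has three stages. It may *give up*, which means that all later weights equal one. We write $\mathbb P_\sigma$ for the law with density $L_\sigma$.

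**Stage 1.** Put $r=\lceil\sqrt K\rceil$. Split each full clause into a *front* of $K-r$ positions and a *back* of $r$ positions. The fronts form the first parcel, with weight one. A full clause is *at risk* if its front is all false. It is *owned* by a variable if that variable occupies the only true position of its front. We give up if more than $(1+1/K)M2^{r-K}$ clauses are at risk.

By (S1) and (S3), the number of clauses owned by a given variable of $U$ is binomial with mean $(1+O(K^{-1/2}))\kappa2^r$. Call the variable *poor* if it owns fewer than

$$
m_0=\lfloor(1-K^{-1/4})\kappa2^r\rfloor
$$

clauses. By Chernoff's bound this has probability at most $K^{-10}$.

**Stage 2.** The backs are the next parcels, in the order of their clauses. The back of a clause at risk gets the weight $w_0$. By (5), the product of these weights has conditional second moment at most $e^{(\alpha2^{-K}+o_K(1))N}$.

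For each variable that is not poor, we regard its first $m_0$ owned clauses as *trials*. A trial succeeds if its back is all false, in which case the variable supports the clause. Let $f=1$ if at least two trials succeed, and $f=K^{-10}$ otherwise. Let $f_l$ be the conditional expectation of $f$ given the first $l$ outcomes, for independent trials with success probability $2^{-r}$. Poisson approximation gives $f_0\ge Q(\kappa)-o_K(1)\ge1/3$.

The $l$-th trial gets the weight $w_b$, where $b\in[1,K^{10}]$ is the value that $f_l/f_{l-1}$ takes if that trial succeeds. This is a Doob transform. All other backs get weight one.

Given the outcome of the trial, $w_b$ has mean $f_l/f_{l-1}$. On success it equals this number exactly. On failure the mean is $(1-b2^{-r})/(1-2^{-r})\ge1/2$, and the variance is $O(K^{20}2^{-9r/8})$ by (5). Given all the outcomes, the backs are independent. So the product of the trial weights of one variable has conditional mean $f/f_0$, and its second moment is at most

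$$
\frac{\mathbb Ef^2}{f_0^2}\Big(1+O(K^{20}2^{-9r/8})\Big)^{m_0}\le\frac{1+o_K(1)}{Q(\kappa)}.
$$

Here we used $f\le1$ and $m_0\le K2^r$. Different variables use different clauses. Hence, given the fronts, the second moment of Stage 2 is at most

$$
e^{(\alpha2^{-K}-\ln Q(\kappa)+o_K(1))N}=e^{(\ln2-\Sigma+o_K(1))N}.
\tag{6}
$$

This stage weights $O(K2^rN)$ backs, so its total visibility is $O(N/K^9)$.

Call a variable *needy* if it is poor, has fewer than two successes, or lies in $V$. We give up if more than $200N/K^4$ variables are needy.

Under $\mathbb P_\sigma$ the fronts remain uniform. The number of clauses at risk is binomial, and changing one front changes the number of poor variables by at most two. Given the fronts, and if we have not given up, the other variables independently have fewer than two successes with probability at most $K^{-10}/f_0\le3K^{-10}$. Also $|V|\le102N/K^4$. The Chernoff and bounded-difference inequalities now give

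$$
\mathbb P_\sigma(\text{we give up at either point})=e^{-\Omega(N)}.
\tag{7}
$$

**Stage 3.** Each literal on $U\cup V$ has a batch, whose $8m(K-1)$ open positions form one parcel. The open positions of each remaining clause also form a parcel. Heavy clauses get weight one.

The batch of the true literal of a needy variable gets a special weight $w^*$. Split the batch into eight groups of $m$ clauses. Let $\omega_g$ be the product of $w_b$ over the clauses of group $g$, with $b=4K^3$. Under the density $\omega_g$, the number of clauses in the group whose open positions are all false is binomial with mean $8-o_K(1)$. It is therefore less than three with some probability $p<1/2$. Put $\Psi_g=1$ on that event and $\Psi_g=-p/(1-p)$ otherwise, and define

$$
w^*=\prod_{g=1}^8\omega_g-\prod_{g=1}^8\omega_g\Psi_g .
$$

Each $\omega_g\Psi_g$ has mean zero, so the second product contains only terms of degree at least eight. Since $|\Psi_g|\le1$, we have $0\le w^*\le2\prod_g\omega_g$. Thus $w^*$ is a quiet weight. It vanishes unless the needy variable supports at least three clauses of the batch. By (5),

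$$
1+v(w^*)\le4(1+K^{-10}2^{1-K})^{8m}\le5,\qquad
\mathbb E(w^*)^2\le4(1+2b^22^{1-K})^{8m}=e^{O(K^3)}.
$$

There are at most $200N/K^4$ such batches.

Every other light clause that is not full gets a factor $w_0$ on its open positions. Factors in the same batch are multiplied together. By these bounds, (5) and (S3), Stage 3 has total visibility $O(N/K^4)$ and conditional second moment $e^{O(N/K)}$.

**Counting.** Combining the stages, the total visibility is less than $N/10$, and (6) gives

$$
\mathbb EL_\sigma^2\le e^{(\ln2-\Sigma+o_K(1))N}.
$$

Lemma 4 applies, so $\bar L\ge1/2$ with probability $1-O(N^{-3})$.

Put $\Lambda=e^{(\ln2-\Sigma+\varepsilon/4)N}$. Then $\mathbb E[L_\sigma;L_\sigma>\Lambda]\le\mathbb EL_\sigma^2/\Lambda=e^{-\Omega(N)}$. By this bound, (7) and Markov's inequality, the assignments for which $L_\sigma>\Lambda$ or we gave up contribute less than $1/4$ to $\bar L$, except with probability $e^{-\Omega(N)}$. Hence at least

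$$
2^{|U|}/(4\Lambda)\ge e^{(\Sigma-\varepsilon/2)N}
$$

assignments have $L_\sigma>0$ without our giving up.

Each of them is a background. Every light clause has a true literal in its front, begins with the true literal of a needy variable, or carries the factor $w_0$. This gives (B1). A variable of $U$ that is not needy supports two trials, and a needy variable supports three clauses of its batch. This gives (B2). ∎

### Trapping dynamics

**Theorem 2.** *Under the assumptions of Theorem 1, w.h.p. both chains (1) have the following properties.*

*(i) There are numbers $p_0\le p_1\le\dots\le p_M=1$ such that, for $h<\theta<h+1$,*

$$
\lim_{\beta\to\infty}P_g\big(\beta,\lceil e^{\theta\beta}\rceil\big)=p_h ,
$$

*where $p_h=1$ for $h>M$.*

*(ii) For every integer $1\le h\le cN$, we have $p_h-p_{h-1}\ge2^{-N}e^{(\Sigma-\varepsilon/2)N}$. The staircase thus has between $\lfloor cN\rfloor$ and $\alpha N$ jumps. For every $\beta\ge5N$, the probability $P_g$ rises by at least half of this bound between the times $\lceil e^{(h-1/2)\beta}\rceil$ and $\lceil e^{(h+1/2)\beta}\rceil$.*

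*(iii) For every $\beta>0$ and every integer $1\le h\le cN$, at least $e^{(\Sigma-\varepsilon/2)N}$ eigenvalues $\lambda$ of $T$ satisfy*

$$
\frac{e^{-\beta h}}{2N4^N}\le1-\lambda\le2^{N+1}e^{-\beta h}.
$$

Part (i), and the link between depths and eigenvalues, are classical [8–10]. We include the arguments to obtain explicit constants. The new content, the presence of every scale $h\le cN$, comes from Theorem 1.

*Proof.* The chain $(a_t)$ is reversible with respect to $\pi(a)=|a|e^{-\beta E_a}$. Hence $\mathbb P_a(a_t=b)\le\pi(b)/\pi(a)$, and

$$
\mathbb P_a(E_{a_t}\ge E_a+l)\le2^Ne^{-\beta l}\qquad\text{for all }t.
\tag{8}
$$

Give the link $ab$ the conductance $\pi(a)T_{a\to b}\ge e^{-\beta\max(E_a,E_b)}/(2N)$, and let $\mathcal R$ denote effective resistance. Suppose that from each state $b$ some path reaches a set $D$ without exceeding energy $E_b+h$. We may take the path to have fewer than $2^N$ links, so

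$$
\sum_{b\notin D}\pi(b)\mathcal R(b,D)\le2N4^Ne^{\beta h}.
\tag{9}
$$

The term $\pi(b)\mathcal R(b,D)$ is the expected time spent at $b$ before hitting $D$, starting from $b$ [17, Ch. 9]. So (9) bounds the mean hitting time of $D$ from any start.

(i) Let $D_h$ be the set of states of depth greater than $h$, and let $\tau_h$ be its hitting time. Successive descents show that (9) applies to $D_h$. Let $p_h(\beta)$ be the probability that $a_{\tau_h}$ is a ground state. It is a bounded rational function of $e^{-\beta}$, so it has a limit $p_h$. The sets $D_h$ decrease with $h$ and contain all ground states, and $D_M$ contains nothing else. Therefore $p_h(\beta)$ is nondecreasing in $h$, for each starting state, and $p_M=1$.

From any other state of $D_h$, the chain must climb by $h+1$ to reach a ground state. Applying (9) before time $\tau_h$ and (8) after it gives

$$
|P_g(\beta,t)-p_h(\beta)|\le\frac{2N4^Ne^{\beta h}}{t}+2^Nt\,e^{-\beta(h+1)}+2^Ne^{-\beta}.
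\tag{10}
$$

This proves (i).

(ii) Start from a state of energy one and depth $h$. It lies in $D_{h-1}$, so it contributes nothing to $p_{h-1}(\beta)$. Its component in $\{E\le h+1\}$ contains a ground state, so every non-ground state in that component has depth at most $h$.

Take $t=\lceil e^{(h+1/2)\beta}\rceil$. By (8) and (9), the chain hits $D_h$ by time $t$ without leaving the component, except with probability $O(N4^Ne^{-\beta/2})$. It then hits $D_h$ in a ground state.

By Theorem 1, such starting states have total probability at least $2^{-N}e^{(\Sigma-\varepsilon/2)N}$. All other starting states contribute nonnegatively to $p_h(\beta)-p_{h-1}(\beta)$. This gives the bound on $p_h-p_{h-1}$. For $\beta\ge5N$, the error above and the errors (10) at the two stated times are $o(2^{-N})$. The finite-temperature statement follows.

(iii) An *$h$-valley* is the component of a state $a$ with $d(a)\ge h$ in $\{E<E_a+h\}$. Such a state has the lowest energy in its valley, and we call it a *bottom*. Distinct $h$-valleys are disjoint. Let $\nu_h$ be their number, order the eigenvalues as $\lambda_1\ge\lambda_2\ge\cdots$, and let $\mathcal E$ be the Dirichlet form.

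The total conductance out of an $h$-valley is at most $2^Ne^{-\beta h}$ times its $\pi$-mass. Using linear combinations of the indicators of the valleys in the min–max principle gives

$$
1-\lambda_{\nu_h}\le2^{N+1}e^{-\beta h}.
$$

Next let $D$ contain one bottom from each $(h+1)$-valley. Then (9) applies to $D$. Any function $\chi$ vanishing on $D$ has $\chi(b)^2\le\mathcal R(b,D)\mathcal E(\chi)$. The min–max principle therefore gives

$$
1-\lambda_{\nu_{h+1}+1}\ge e^{-\beta h}/(2N4^N).
$$

So at least $\nu_h-\nu_{h+1}$ eigenvalues lie in the stated interval.

Each $(h+1)$-valley contains an $h$-valley whose bottoms have depth greater than $h$. Thus $\nu_h-\nu_{h+1}$ is at least the number of $h$-valleys whose bottoms have depth exactly $h$. In the proof of Theorem 1, each background gave a different valley of this kind. ∎

### Implications for cooling

Theorem 2 also describes the effect of temperature at a fixed, long running time. For non-integer $\theta>0$, (10) shows that $P_g(\theta^{-1}\ln t,\,t)\to p_{\lfloor\theta\rfloor}$ as $t\to\infty$. The ground-state probability therefore falls each time $\beta$ increases past one of the values $(\ln t)/h$ with $1\le h\le cN$. The loss of efficiency on cooling observed in [4] is thus a property of typical large instances, and it occurs in extensively many steps.

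Part (iii) remains informative when $\beta$ is a large constant and $N\to\infty$. Depths that differ by $3N/\beta$ give disjoint eigenvalue intervals. There are then at least of order $c\beta$ well-separated, exponentially long relaxation times.

For Metropolis annealing with $\beta_t=(\ln t)/\Gamma$, Hajek's theorem [18] states that convergence to the ground states from every start holds exactly when $\Gamma$ is at least the largest depth of a local minimum. Theorem 1 forces $\Gamma\ge\lfloor cN\rfloor$ already just above density $\kappa_*2^K/K$. At that density almost all solutions are still connected to one another [6].

## Conclusion

We proved that the coarse-grained energy landscape of a large random $K$-Sat instance contains exponentially many local minima of every energy and every depth up to $cN$. The low-temperature ground-state probability consequently has $\Theta(N)$ jumps, one at each of the scales $e^{\beta},e^{2\beta},\dots,e^{\lfloor cN\rfloor\beta}$. These features appear well before the solution space shatters.

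The result has three limitations. It requires large $K$, with constants that we did not optimize, and it does not cover 3-Sat or the spin glasses studied in [4]. The individual jumps are resolved only for $\beta\ge5N$, and our lower bound on their heights is exponentially small. Finally, we have not shown that the lower density $\kappa_*2^K/K$ is optimal.
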